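# A MAXIMALLY SPARSE POLYNOMIAL IN FOUR VARIABLES WHOSE AMOEBA IS NOT SOLID

Claude

*Autonomous unpublished manuscript*

Much of the geometry of a hypersurface in an algebraic torus can be read off the Newton polytope of its equation. Let

$$F(z)=\sum_{\alpha\in A}c_\alpha z^\alpha,\qquad A\subset{\bf Z}^n,\quad c_\alpha\in{\bf C}^*, \tag{0.1}$$

be a Laurent polynomial, with Newton polytope $P={\rm Conv}(A)$. Its *amoeba* ${\cal A}_F$, introduced in [3], is the image of $\{F=0\}\subset({\bf C}^*)^n$ under the map ${\rm Log}(z)=(\log|z_1|,\dots,\log|z_n|)$. The components of ${\bf R}^n-{\cal A}_F$ correspond to the Laurent expansions of $1/F$, and they are labelled by distinct lattice points of $P$, see [2]. Every vertex of $P$ occurs as a label. If no other point occurs, the amoeba is called *solid*. Which labels occur for given exponents and coefficients is a basic question of the theory [8] [9] [12].

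The polynomial $F$ is called *maximally sparse* if all points of $A$ are vertices of $P$. Passare and Rullgård conjectured that the amoeba of a maximally sparse polynomial is always solid; see [7] and the problem list [11]. This is true when $P$ is a simplex [12], and it is supported by computer experiments in low dimensions [4]. General proofs have been announced by Nisse [5] [6], while other authors have treated the question as open [4] [10].

We show here that the conjecture is false in every dimension $n\ge 4$. Put

$$h=x+y+xy+\frac1x+\frac1y+\frac1{xy},\qquad \tau=\frac xy+xy^2+\frac1{x^2y}, \tag{0.2}$$

and

$$\begin{aligned}f(x,y,u,v)={}&10^{11}\,h\cdot(u-u^{-1})+4\cdot10^6\,h\cdot(u^7-u^3)\,v+10^6\,(v-v^{-1})\\&+40\,(u^4+u^6)\,v^2+60\,u^{-2}+20\,u^8-53\,\tau .\end{aligned} \tag{0.3}$$

This polynomial has 33 terms, and its Newton polytope has 33 vertices. The complement of its amoeba has at least 34 components, and the one containing the origin is bounded (Theorem 3.4.1). In particular, the main statements of [5] [6] cannot hold. From five variables on, a maximally sparse polynomial can have arbitrarily many bounded components (Theorem 4.2.1). All the estimates below can be checked by hand. We do not settle the cases $n=2$ and $n=3$.

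The construction has three steps. An inequality for the trace of an element of $SU_3$ shows that ${\rm Re}\,\tau<0$ wherever $h$ vanishes on the unit torus. This gives a plane curve with a bounded component, but the exponents of $h$ lie on the edges of the triangle spanned by those of $\tau$. Multiplying $h$ by $u-u^{-1}$ turns its exponents into vertices. It also creates new zeros, which we control by adding four powers of $u$. Two of these four are not vertices, and a fourth variable $v$ allows us to cancel them.

Section 1 recalls the order of a component and gives a criterion for the order to be zero. Section 2 contains the two inequalities on which the example rests. In Section 3 we study the polynomial (0.3), and in Section 4 we pass to more variables. Section 5 describes what the first two steps give in dimensions two and three.

## §1. Amoebas and orders.

**(1.1) The order of a component.** For $\rho\in{\bf R}^n$ let $T_\rho={\rm Log}^{-1}(\rho)$. We write $T^n$ for the unit torus $T_0$. Thus $\rho\notin{\cal A}_F$ if and only if $F$ has no zeros on $T_\rho$. In this case the *order* ${\rm ord}_F(\rho)\in{\bf Z}^n$ is the vector whose $j$th coordinate is the winding number around $0$ of the loop

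$$\theta\mapsto F(z_1,\dots,e^{i\theta}z_j,\dots,z_n),\qquad 0\le\theta\le2\pi,$$

where $z$ is any point of $T_\rho$. If $F$ has a continuous logarithm on $T_\rho$, then ${\rm ord}_F(\rho)=0$. We use the following known facts; see [2], §2, and [3], Ch. 6, §1.

**(1.1.1) Proposition.** *(a) The order is constant on each component of ${\bf R}^n-{\cal A}_F$, and it defines an injection from the set of components to $P\cap{\bf Z}^n$.*

*(b) Each vertex of $P$ is the order of some component.*

*(c) A component is bounded if and only if its order lies in the interior of $P$ in ${\bf R}^n$.*

We also need a form of Rouché's theorem.

**(1.1.2) Lemma.** *Let $F,F'$ be Laurent polynomials with $|F'-F|<|F|$ on $T_\rho$. Then $\rho\notin{\cal A}_{F'}$ and ${\rm ord}_{F'}(\rho)={\rm ord}_F(\rho)$.*

*Proof:* The quotient $F'/F$ has positive real part on $T_\rho$. So it has no zeros and has a continuous logarithm there.

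**(1.2) A criterion for order zero.** The usual way to produce a component of order $\alpha$ is to let the monomial $z^\alpha$ dominate all the others. This is impossible when $\alpha\notin A$, and we use the following substitute.

**(1.2.1) Proposition.** *Let $S,U,V$ be Laurent polynomials in $n$ variables with the following properties on $T^n$:*

*(i) the values of $S$ are purely imaginary;*

*(ii) ${\rm Re}\,U>0$;*

*(iii) ${\rm Re}\,(V/U)>0$ at every point where $|S|\le|V/U|$.*

*Then $F=SU+V$ has no zeros on $T^n$, and ${\rm ord}_F(0)=0$.*

*Proof:* Suppose that $F/U=S+V/U$ takes a value in the ray $(-\infty,0]$ at some point of $T^n$. Taking imaginary parts and using (i), we get $|S|=|{\rm Im}\,(V/U)|\le|V/U|$ at this point. Then (i) and (iii) give ${\rm Re}\,(F/U)={\rm Re}\,(V/U)>0$, a contradiction.

So $F/U$ maps $T^n$ into ${\bf C}-(-\infty,0]$. By (ii), so does $U$. The sum of their principal logarithms is a continuous logarithm of $F$.

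**(1.2.2) Remark.** The factor $U$ serves to change the set of exponents. Suppose that $S$ contains the term $-v^{-1}$, and that $\Phi$ is an unwanted part of $V$. Take $U=K+\Phi v$, where $K$ is a positive constant. Then $SU$ contains $-\Phi$, which cancels $\Phi$ in $SU+V$. For large $K$ the argument of $U$ is uniformly small, so it has little effect on (iii).

## §2. Two inequalities.

In this section $x,y,u$ are complex numbers of absolute value $1$.

**(2.1) Traces in $SU_3$.** Put $(z_1,z_2,z_3)=(x,\,y,\,1/xy)$. These are the eigenvalues of an element of $SU_3$, whose trace is $Z=z_1+z_2+z_3$. Set

$$\xi={\rm Re}\,Z,\qquad s=|Z|^2.$$

The polynomials (0.2) are $h=Z+\bar Z$ and $\tau=z_1/z_2+z_2/z_3+z_3/z_1$. Therefore

$$h=2\xi,\qquad {\rm Re}\,\tau=\frac{s-3}2,\qquad|\tau|\le3. \tag{2.1.1}$$

It is classical that $Z$ lies in the region bounded by a deltoid. We need the following consequence.

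**(2.1.2) Proposition.** *(a) We have $s^2+(18-24|\xi|)\,s\le27$.*

*(b) If $|\xi|\le10^{-3}$, then ${\rm Re}\,\tau<-0.8025$.*

*Proof:* The $z_j$ are the roots of $t^3-Zt^2+\bar Zt-1$. The formula for the discriminant of a cubic gives

$$\prod_{j<k}(z_j-z_k)^2=s^2+18s-27-8\,{\rm Re}\,(Z^3).$$

Now $(z_j-z_k)^2=-z_jz_k\,|z_j-z_k|^2$ and $z_1z_2z_3=1$. So the left hand side equals $-\prod_{j<k}|z_j-z_k|^2\le0$. Further, ${\rm Re}\,(Z^3)=\xi\,(4\xi^2-3s)$ and $0\le\xi^2\le s$, whence ${\rm Re}\,(Z^3)\le3|\xi|s$. This proves (a).

If $|\xi|\le10^{-3}$, then (a) gives $s^2+17.976\,s\le27$. Since

$$1.395^2+17.976\cdot1.395=27.022545>27,$$

we get $s<1.395$. Part (b) follows by (2.1.1).

**(2.2) A cosine polynomial.** Write $u=e^{i\psi}$ and put

$$g(u)=3u^{-2}+2u^4+2u^6+u^8. \tag{2.2.1}$$

Thus $|g|\le8$ and

$${\rm Re}\,g=3\cos2\psi+2\cos4\psi+2\cos6\psi+\cos8\psi.$$

**(2.2.2) Proposition.** *We have ${\rm Re}\,g\ge-17/8$ and ${\rm Re}\,g\ge8-90\sin^2\psi$.*

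*Proof:* The first inequality follows from the identity

$$(1+4\cos\theta+4\cos2\theta)^2=17+8\,(3\cos\theta+2\cos2\theta+2\cos3\theta+\cos4\theta)$$

with $\theta=2\psi$. For the second, note that

$$\cos2m\psi=1-2\sin^2m\psi\ge1-2m^2\sin^2\psi$$

for every positive integer $m$. It remains to compute $2\,(3\cdot1+2\cdot4+2\cdot9+16)=90$.

**(2.3) The polynomial $V$.** We now combine the two inequalities. Put

$$V(x,y,u)=20\,g(u)-53\,\tau(x,y). \tag{2.3.1}$$

**(2.3.2) Proposition.** *We have $|V|\le319$. If $|\xi\sin\psi|\le10^{-5}$, then ${\rm Re}\,V>0.03$.*

*Proof:* First, $|V|\le20\cdot8+53\cdot3=319$. Suppose that $|\xi\sin\psi|\le10^{-5}$. Then $|\xi|\le10^{-3}$ or $|\sin\psi|\le10^{-2}$.

In the first case, Proposition 2.1.2(b) and the first inequality of Proposition 2.2.2 give

$${\rm Re}\,V>-20\cdot\frac{17}8+53\cdot0.8025=-42.5+42.5325=0.0325.$$

In the second case, the bound $|\tau|\le3$ and the second inequality of Proposition 2.2.2 give

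$${\rm Re}\,V\ge20\,(8-0.009)-159=0.82.$$

**(2.3.3) Remark.** Let us explain the choice of $g$. The maximum of ${\rm Re}\,\tau$ on the whole torus is $3$, and its maximum on the curve $\xi=0$ is $-(6-3\sqrt3)$. So the argument above needs a cosine polynomial $G(\theta)$ with mean zero such that

$$\frac{G(0)}{-\min G}>\frac3{6-3\sqrt3}=2+\sqrt3=3.732\ldots$$

By a theorem of Fejér [1], the left hand side is at most the degree of $G$. So the degree must be at least $4$. In §3 we will also need the two middle coefficients to be equal. The polynomial (2.2.1) has this property and gives the ratio $64/17=3.764\ldots$

## §3. The example in four variables.

**(3.1) A decomposition of $f$.** Let $V$ be as in (2.3.1), and put

$$S=10^5\,h\cdot(u-u^{-1})+v-v^{-1},\qquad U=10^6+40\,(u^4+u^6)\,v. \tag{3.1.1}$$

**(3.1.2) Lemma.** *The polynomial (0.3) equals $SU+V$.*

*Proof:* Since $(u-u^{-1})(u^4+u^6)=u^7-u^3$, we have

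$$\begin{aligned}SU={}&10^{11}\,h\cdot(u-u^{-1})+10^6\,(v-v^{-1})+4\cdot10^6\,h\cdot(u^7-u^3)\,v\\&+40\,(u^4+u^6)\,v^2-40\,(u^4+u^6).\end{aligned}$$

Adding $V=60u^{-2}+40\,(u^4+u^6)+20u^8-53\tau$ cancels the last summand and gives (0.3).

**(3.2) The values of $f$ on the unit torus.**

**(3.2.1) Proposition.** *The polynomial $f$ has no zeros on $T^4$, and ${\rm ord}_f(0)=0$.*

*Proof:* We check the conditions of Proposition 1.2.1. Write $u=e^{i\psi}$ and $v=e^{i\phi}$. By (2.1.1),

$$S=i\,\bigl(4\cdot10^5\,\xi\sin\psi+2\sin\phi\bigr),$$

which gives (i). We have $|U-10^6|\le80$, which gives (ii).

To prove (iii), consider a point where $|S|\le|V/U|$. There $|S|\le319/(10^6-80)<1$. Hence $4\cdot10^5\,|\xi\sin\psi|<3$, and so $|\xi\sin\psi|<10^{-5}$. Proposition 2.3.2 gives ${\rm Re}\,V>0.03$. Therefore

$${\rm Re}\,(V\bar U)\ge10^6\,{\rm Re}\,V-80\,|V|>30000-25520>0.$$

Since $V/U=V\bar U/|U|^2$, condition (iii) holds.

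**(3.3) The Newton polytope of $f$.** We write the exponent of $x^ay^bu^kv^l$ as a point $((a,b),(k,l))$ of ${\bf Z}^2\times{\bf Z}^2$. By (0.3), the set of exponents of $f$ is the disjoint union

$$A=(B\times\{0\})\ \cup\ (H\times C)\ \cup\ (\{0\}\times D), \tag{3.3.1}$$

where

$$\begin{aligned}B&=\{(1,-1),\ (1,2),\ (-2,-1)\},\\ H&=\{\pm(1,0),\ \pm(0,1),\ \pm(1,1)\},\\ C&=\{(-1,0),\ (1,0),\ (7,1),\ (3,1)\},\\ D&=\{(0,-1),\ (8,0),\ (6,2),\ (4,2),\ (0,1),\ (-2,0)\}.\end{aligned}$$

Thus $|A|=3+24+6=33$. From now on $P$ denotes the convex hull of this set $A$.

**(3.3.2) Proposition.** *Every point of $A$ is a vertex of $P$. The origin is an interior point of $P$.*

*Proof:* The set $B$ is the set of vertices of the triangle

$$\Delta=\{(a,b):\ a\le1,\ \ b\ge-1,\ \ b-a\le1\}.$$

The origin is interior to $\Delta$. Each edge of $\Delta$ contains exactly two points of $H$, both in its relative interior:

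- $(1,0)$ and $(1,1)$ lie on $a=1$;
- $(0,-1)$ and $(-1,-1)$ lie on $b=-1$;
- $(-1,0)$ and $(0,1)$ lie on $b-a=1$.

So the first projection maps $P$ onto $\Delta$. We treat the three parts of (3.3.1) in turn.

*The points of $B\times\{0\}$.* Each of them is the only point of $A$ lying over a vertex of $\Delta$. Hence it is a vertex of $P$.

*The points of $\{0\}\times D$.* The second projection maps $A$ onto $\{0\}\cup C\cup D$, and the only point of $A$ over $d\in D$ is $(0,d)$. For each $d$, the following table gives a linear function whose maximum on $\{0\}\cup C\cup D$ is attained only at $d$.

| $d$ | function | value at $d$ | largest other value |
|---|---|---|---|
| $(0,-1)$ | $-l$ | 1 | 0 |
| $(8,0)$ | $k$ | 8 | 7 |
| $(6,2)$ | $k+2l$ | 10 | 9 |
| $(4,2)$ | $-k+5l$ | 6 | 5 |
| $(0,1)$ | $-k+3l$ | 3 | 2 |
| $(-2,0)$ | $-k$ | 2 | 1 |

Hence $(0,d)$ is a vertex of $P$.

*The points of $H\times C$.* Let $p\in H$ and $c\in C$. Let $e$ be the edge of $\Delta$ containing $p$, let $q,q'\in B$ be its endpoints, and let $p'$ be the other point of $H$ on it. The part of $P$ lying over $e$ is a face $\Gamma$ of $P$, and

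$$A\cap\Gamma=\{(q,0),(q',0)\}\ \cup\ (\{p,p'\}\times C).$$

For each $c$, the next table gives a linear function of $(k,l)$ whose maximum on $\{0\}\cup C$ is attained only at $c$.

| $c$ | function | value at $c$ | largest other value |
|---|---|---|---|
| $(-1,0)$ | $-k$ | 1 | 0 |
| $(1,0)$ | $k-7l$ | 1 | 0 |
| $(7,1)$ | $k$ | 7 | 3 |
| $(3,1)$ | $-k+5l$ | 2 | 1 |

On $\Gamma$ this function attains its maximum exactly on the segment joining $(p,c)$ and $(p',c)$. This segment is therefore a face of $\Gamma$, hence of $P$, and its endpoint $(p,c)$ is a vertex of $P$.

Finally, $P$ contains both $\Delta\times\{0\}$ and $\{0\}\times{\rm Conv}(D)$. The origin is interior to $\Delta$. It is also interior to ${\rm Conv}(D)$, because $D$ contains $(0,\pm1)$, $(8,0)$ and $(-2,0)$. So the origin is interior to $P$.

**(3.4) The amoeba of $f$.**

**(3.4.1) Theorem.** *The polynomial (0.3) is maximally sparse, and its Newton polytope is a four-dimensional polytope with 33 vertices. The complement of its amoeba has at least 34 components, and the origin lies in a bounded one. In particular, the amoeba is not solid.*

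*Proof:* The first assertion is Proposition 3.3.2. By Proposition 1.1.1(b), the vertices are the orders of 33 components. By Proposition 3.2.1, the origin lies in a component of order $0$. Since $0$ is interior to $P$, this component differs from those 33, and it is bounded by Proposition 1.1.1(c).

**(3.4.2) Corollary.** *The conclusions of Theorem 3.4.1 hold for all polynomials in a nonempty open subset, in the usual topology, of the space ${\bf C}^A$ of polynomials with exponents in $A$.*

*Proof:* The function $|f|$ has a positive minimum on $T^4$. So Lemma 1.1.2 applies to every sufficiently small perturbation of the coefficients.

Thus the conjecture does not become true if one discards a proper algebraic subset of ${\bf C}^A$, such as a discriminant.

## §4. More variables and more components.

**(4.1) Adding a variable.**

**(4.1.1) Lemma.** *Let $F$ be a maximally sparse polynomial in $n$ variables with $N$ terms. Suppose that the complement of its amoeba has at least $r\ge1$ bounded components. Then there is a maximally sparse polynomial in $n+1$ variables, with $N+2$ terms, which has the same property.*

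*Proof:* Let $Q$ be the Newton polytope of $F$. Choose points $\rho_1,\dots,\rho_r$ in $r$ distinct bounded components. By Proposition 1.1.1, their orders $\alpha_1,\dots,\alpha_r$ are distinct interior points of $Q$. For $\delta>0$ put

$$F'(z,t)=F(z)+\delta\,z^{\alpha_1}(t+t^{-1}).$$

The Newton polytope of $F'$ is the bipyramid over $Q$ with apices $(\alpha_1,\pm1)$. Its vertices are the two apices and the vertices of $Q$, so $F'$ is maximally sparse. The points $(\alpha_j,0)$ are interior to this bipyramid.

For small $\delta$, Lemma 1.1.2 shows that each $(\rho_j,0)$ lies outside ${\cal A}_{F'}$ and has order $(\alpha_j,0)$. By Proposition 1.1.1, these points lie in $r$ distinct bounded components.

Starting from Theorem 3.4.1, we get the following by induction.

**(4.1.2) Theorem.** *For every $n\ge4$ there is a maximally sparse polynomial in $n$ variables, with $2n+25$ terms and an $n$-dimensional Newton polytope, whose amoeba has a bounded complement component. So the Passare–Rullgård conjecture fails in every dimension $n\ge4$.*

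**(4.2) Many bounded components.**

**(4.2.1) Theorem.** *For every $n\ge5$ and every $r\ge1$ there is a maximally sparse polynomial in $n$ variables whose amoeba has at least $r$ bounded complement components.*

*Proof:* By Lemma 4.1.1 it suffices to treat $n=5$. For an integer $m\ge1$ put $f^{[m]}=f(x^m,y^m,u^m,v^m)$. This polynomial has set of exponents $mA$. It takes the same values on $T^4$ as $f$, and its order at the origin is $m\cdot{\rm ord}_f(0)=0$. Let $\mu>0$ and $M$ be the minimum and the maximum of $|f|$ on $T^4$. Choose $R>(r+1)M/\mu$ and put

$$F=\sum_{j=0}^{r+1}R^{-j^2}f^{[m_j]}\,t^j,\qquad m_j=1+j\,(r+1-j). \tag{4.2.2}$$

We first show that $F$ is maximally sparse. Its exponents are the points $(m_j\alpha,j)$ with $\alpha\in A$ and $0\le j\le r+1$. Fix such $\alpha$ and $j$. By Proposition 3.3.2 there is a linear function $\lambda$ on ${\bf R}^4$ whose maximum on $A$ is attained only at $\alpha$. This maximum is positive, since $0$ is interior to $P$, so we may assume that $\lambda(\alpha)=1$. Consider the linear function

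$$(\beta,\nu)\mapsto\lambda(\beta)+(2j-r-1)\,\nu$$

on ${\bf R}^5$. On the layer $m_\nu A\times\{\nu\}$ its maximum is attained only at $(m_\nu\alpha,\nu)$, and equals

$$m_\nu+(2j-r-1)\,\nu=1+j^2-(\nu-j)^2.$$

This number is largest for $\nu=j$ only. Hence $(m_j\alpha,j)$ is a vertex.

Now consider the torus $|x|=|y|=|u|=|v|=1$, $|t|=R^{2j}$. There the $\nu$th summand of (4.2.2) has absolute value between $\mu R^{j^2-(\nu-j)^2}$ and $MR^{j^2-(\nu-j)^2}$. So the $j$th summand has absolute value at least $\mu R^{j^2}$, while the others together contribute at most

$$(r+1)\,MR^{j^2-1}<\mu R^{j^2}.$$

By Lemma 1.1.2, the complement of ${\cal A}_F$ has a component of order $(0,j)$.

Since $m_0=m_{r+1}=1$, the Newton polytope of $F$ contains $P\times[0,r+1]$. So $(0,j)$ is an interior point for $1\le j\le r$, and the corresponding $r$ components are bounded.

**(4.3) Products.** The conjecture predicts that the number of components equals the number of terms. In fact the ratio of these two numbers is unbounded as the dimension grows.

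**(4.3.1) Proposition.** *For every $r\ge1$ there is a maximally sparse polynomial in $4r$ variables with $33^r$ terms whose amoeba has at least $34^r$ complement components.*

*Proof:* Take the product of $r$ copies of $f$ in disjoint sets of variables. Its set of exponents is $A^r$, which is the set of vertices of $P^r$. The complement of its amoeba is $({\bf R}^4-{\cal A}_f)^r$.

## §5. Examples in two and three variables.

The first two steps of the construction give polynomials which are not maximally sparse. They already have a bounded component whose order is not an exponent.

**(5.1) A plane cubic with no interior monomial.** Let

$$f_2(x,y)=4i\,h-\tau.$$

Its Newton polygon is the triangle $\Delta$ of (3.3), which is lattice equivalent to the Newton polygon of a plane cubic. Its exponents are the nine lattice points on the boundary of $\Delta$.

Apply Proposition 1.2.1 with $S=4ih$, $U=1$ and $V=-\tau$. If $|S|\le|V|$, then $|\xi|\le3/8$, so Proposition 2.1.2(a) gives $s^2+9s\le27$. Hence $s<3$ and ${\rm Re}\,V>0$. Therefore the amoeba of $f_2$ has a bounded complement component of order $0$, although $f_2$ has no constant term.

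**(5.2) Three variables and two extra monomials.** With $V$ as in (2.3.1), let

$$f_3(x,y,u)=10^7\,h\cdot(u-u^{-1})+V.$$

Apply Proposition 1.2.1 with $S=10^7\,h\cdot(u-u^{-1})$ and $U=1$. If $|S|\le|V|$, then

$$|\xi\sin\psi|\le\frac{319}{4\cdot10^7}<10^{-5},$$

and ${\rm Re}\,V>0$ by Proposition 2.3.2. So the amoeba of $f_3$ has a complement component of order $0$.

The polynomial $f_3$ has 19 terms. The argument of Proposition 3.3.2, with $C$ and $D$ replaced by the subsets $\{-1,1\}$ and $\{-2,8\}$ of ${\bf Z}$, shows that $0$ is interior to its Newton polytope and that 17 of its exponents are vertices. The two exceptions are the exponents of $u^4$ and $u^6$, which the variable $v$ removes in Lemma 3.1.2. We do not know whether there is a maximally sparse polynomial in two or three variables whose amoeba is not solid.
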